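# Refraction of light and neutrons in energy-momentum-squared gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how light and slow particles propagate through matter in energy-momentum-squared gravity (EMSG) with coupling $f_0'$. In a perfect fluid of enthalpy density $h$, the EMSG action gives light the exact refractive index $n^2=(1+2f_0'h)/(1-2f_0'h)$. A slow particle of mass $m$ in matter of density $\rho$ acquires a potential energy of magnitude $2|f_0'|c^4m\rho$. This potential changes the forward scattering of neutrons by a crystal but not their Bragg scattering. Published silicon data then give $|f_0'|<4\times10^{-41}\,\mathrm{m\,s^2\,kg^{-1}}$ at 95% confidence. The bound concerns the same continuum theory as the neutron-star and binary-pulsar limits, needs no equation of state, and narrows their interval by a factor of $2\times10^4$. It is fifteen orders of magnitude below the limit previously quoted from light bending and time delay. If the theory is instead applied to individual nucleons or to the Maxwell field, we obtain $5\times10^{-39}$ and $1.2\times10^{-50}$ in the same units. Finally, we derive an inequality for the mass shift of a relativistic star. With the silicon bound, it limits the EMSG change of a neutron-star Einstein angle or light curve to about $10^{-5}$, which excludes the proposed micro-arcsecond signature.

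## I. Introduction

EMSG adds the scalar $f_0'\boldsymbol T^2=f_0'T_{\alpha\beta}T^{\alpha\beta}$ to the Lagrangian of general relativity (GR) [1,2]. Since this term grows with density, the theory has mainly been tested with compact stars. Neutron-star masses and radii give [3]

$$-10^{-37}<f_0'<10^{-36}\ \ \mathrm{m\,s^2\,kg^{-1}},\tag{1}$$

and binary pulsars give a similar range [4]. Later neutron-star studies do not claim a stronger limit [5–7]. Apart from arguments tied to a particular early-universe scenario, Eq. (1) is the best constraint known to us.

Nazari [8] studied light bending in EMSG. She found that the deflection and the Shapiro delay are multiplied by $1+2c^2f_0'\rho$, and inferred $-4.0\times10^{-27}<f_0'<8.7\times10^{-26}$ from solar-system data. She also predicted that neutron-star lenses could shift images by $0.1$–$1$ micro-arcseconds ($\mu$as) and change magnifications by several percent. It was later shown that the exterior correction is absorbed in the measured mass of the body [9,10], and that EMSG can be regarded as GR with an additional matter interaction [11].

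These results suggest sending the probe *through* the matter. There the square of the total energy-momentum tensor contains a cross term between probe and medium, which no redefinition of the mass can remove. We compute this term for light and for slow particles, and show that neutron optics has already measured it with high precision.

Several of our tools come from other contexts. Comparing forward and finite-angle neutron scattering is an established way to search for Yukawa forces [12,13], and Heacock et al. [14] used their silicon data for that purpose. The averaging of matter sources was discussed for Born–Infeld gravity by Avelino [15]. Scattering limits on metric-affine theories were obtained in [16,17]. The new results here are the EMSG propagation laws in matter, the resulting bounds on $f_0'$, and the limit on lensing.

Section II specifies the theory, and Sec. III derives the propagation laws. The bounds are obtained in Sec. IV and applied to deflection, time delay and microlensing in Sec. V. We conclude in Sec. VI. The error analysis and the stellar mass inequality are given in Appxes. A and B.

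The signature is $(-,+,+,+)$. We write $\rho$ for the rest-mass density, $e$ for the total energy density and $p$ for the pressure. We set $c=1$ in derivations and restore it in the results. Values of $f_0'$ are in $\mathrm{m\,s^2\,kg^{-1}}=\mathrm{m^3\,J^{-1}}$.

## II. The strategy of calculations

With $k=8\pi G$, the action is

$$S=\int\sqrt{-g}\,\Big(\frac{R}{2k}+L_m+f_0'\boldsymbol T^2\Big)d^4x .\tag{2}$$

Its field equations are $G_{\mu\nu}=kT^{\rm eff}_{\mu\nu}$, where [2,8]

$$T^{\rm eff}_{\mu\nu}=T_{\mu\nu}+f_0'\big(g_{\mu\nu}\boldsymbol T^2-4T_\mu^{\ \sigma}T_{\nu\sigma}-4\Psi_{\mu\nu}\big),\tag{3}$$

$$\Psi_{\mu\nu}=-L_m\Big(T_{\mu\nu}-\frac12Tg_{\mu\nu}\Big)-\frac12TT_{\mu\nu}-2T^{\alpha\beta}\frac{\partial^2L_m}{\partial g^{\alpha\beta}\partial g^{\mu\nu}} .\tag{4}$$

Two inequivalent formulations exist [11], and we treat both.

**Formulation F** uses the field equations with $L_m=p$ and without the last term of Eq. (4). Rest mass is assumed to be conserved. These are the equations behind the earlier bounds. A perfect fluid then has

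$$e_{\rm eff}=e+f_0'(e^2+8ep+3p^2),\qquad p_{\rm eff}=p+f_0'(e^2+3p^2).\tag{5}$$

**Formulation A** varies the action (2) completely. For a fluid we use the standard Lagrangian $L_m=-e(\rho)$ with a conserved rest-mass current [18].

The square of an average is not the average of a square, so one must also say what $T_{\mu\nu}$ describes. There are three natural choices.

1. *A continuum.* Here $\rho$ is the mean density of the material. This is the choice made in the earlier work; for example, Ref. [8] uses $1.4\,\mathrm{g\,cm^{-3}}$ for the Sun. Our main result concerns this case.
2. *Individual nucleons*, with their mass spread over a region of nuclear size.
3. *Fundamental fields*, as in the charged black hole of Ref. [2].

In each case $T_{\mu\nu}$ is the total tensor, as Eq. (2) requires. The silicon bound needs only the cross term between two portions of baryonic matter. That term cannot be discarded, because the $\rho^2$ term of a macroscopic body is itself a sum of such cross terms.

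## III. Propagation through matter in EMSG

### A. Optical metric

Only formulation A supplies an equation for the Maxwell field. Consider a neutral, non-polarizable fluid with $T_{\rm fl}^{\mu\nu}=hu^\mu u^\nu+pg^{\mu\nu}$ and $h=e+p$, together with a weak electromagnetic wave. The action is even in $F_{\mu\nu}$, so the wave does not mix linearly with fluid or metric perturbations. We therefore need only the part of the Lagrangian quadratic in $F_{\mu\nu}$.

The Maxwell tensor $T^{\rm em}_{\mu\nu}$ is traceless. Hence the cross term in $\boldsymbol T^2$ is

$$2T^{\mu\nu}_{\rm fl}T^{\rm em}_{\mu\nu}=2h\,u^\mu u^\nu T^{\rm em}_{\mu\nu}=h(\boldsymbol E^2+\boldsymbol B^2),$$

with the fields measured in the fluid frame. The quadratic Lagrangian is

$$L_2=\frac12(1+2f_0'h)\boldsymbol E^2-\frac12(1-2f_0'h)\boldsymbol B^2 .\tag{6}$$

This describes an isotropic medium. It can be written in Gordon's form [19],

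$$L_2=-\frac14(1-2f_0'h)\,\tilde g^{\mu\alpha}\tilde g^{\nu\beta}F_{\mu\nu}F_{\alpha\beta},\qquad \tilde g^{\mu\nu}=g^{\mu\nu}-(n^2-1)u^\mu u^\nu ,\tag{7}$$

with

$$n^2=\frac{1+2f_0'h}{1-2f_0'h}.\tag{8}$$

Both polarizations follow null geodesics of $\tilde g$, at every frequency of geometric optics. We have made no expansion in $f_0'$, in the gravitational field or in the fluid velocity.

The waves propagate with positive energy when $2|f_0'|h<1$. In that range they stay within the light cone of $g$ exactly when $f_0'\ge0$. The null geodesics of $g$ used in Ref. [8] are recovered outside matter.

### B. Slow particles

Let a dilute stream with proper density $\sigma$ and four-velocity $w^\mu=\gamma(1,\boldsymbol v)$ cross a static medium with density $\rho(\boldsymbol x)$ and $u^\mu=(1,\boldsymbol 0)$. We take spacetime to be flat and write

$$T^{\mu\nu}=\rho u^\mu u^\nu+\sigma w^\mu w^\nu .$$

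Stresses in the medium give relative corrections of order $p/\rho c^2$, which are negligible in a laboratory solid.

*Formulation F.* Here $L_m=0$, $T=-\rho-\sigma$ and $u\cdot w=-\gamma$. The part of Eq. (3) linear in $\sigma$ is

$$\delta T^{\mu\nu}_{\rm eff}=\sigma w^\mu w^\nu+2f_0'\rho\sigma\big[\gamma^2g^{\mu\nu}+2\gamma(u^\mu w^\nu+w^\mu u^\nu)-u^\mu u^\nu-w^\mu w^\nu\big].\tag{9}$$

The static medium carries no energy flux, so the total flux is

$$T^{0j}_{\rm eff}=(1+2f_0'\rho)\,\sigma\gamma^2v^j .$$

For a stationary stream, the Bianchi identity gives $\partial_jT^{0j}_{\rm eff}=0$, and rest-mass conservation gives $\partial_j(\sigma\gamma v^j)=0$. Together they show that the energy per particle,

$$E=m\gamma(1+2f_0'\rho),\tag{10}$$

is constant along each trajectory. For $v\ll1$ the potential energy is $+2f_0'm\rho$. Its gradient reproduces the non-geodesic force found for a single dust in Ref. [8].

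*Formulation A.* The cross term in the Lagrangian is $2f_0'\rho\sigma\gamma^2$. For one particle $\int\sigma\,d^3x=m/\gamma$, so

$$L=-\frac m\gamma+2f_0'm\rho\gamma .\tag{11}$$

For $v\ll1$ the potential energy is $-2f_0'm\rho$.

The two results can be written together as

$$V(\boldsymbol x)=2\varsigma f_0'c^4m\rho(\boldsymbol x),\qquad \varsigma=\begin{cases}+1&\text{in F},\\-1&\text{in A}.\end{cases}\tag{12}$$

As a check, a single dust has $e_{\rm eff}=\rho+\varsigma f_0'\rho^2$. Adding a particle of mass $m$ then costs the extra energy $m\,\partial(\varsigma f_0'\rho^2)/\partial\rho$, in agreement with Eq. (12).

The potential is small compared with $mc^2$, but a slow particle compares it with its kinetic energy. This is the source of the sensitivity obtained below.

## IV. Bounds on the free parameter

### A. Neutron refraction and diffraction

We take the continuum description and insert Eq. (12) in the Schrödinger equation of a neutron, as is done for the gravitational potential in neutron optics.

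A crystal with $N$ atoms of mass $M_a$ per unit volume has the mean optical potential $2\pi\hbar^2Nb(0)/m_n$, where $b(0)$ is the forward scattering length. Since $\rho=NM_a$, EMSG contributes

$$b_{\rm EMS}=\varsigma f_0'\,\frac{c^4m_n^2M_a}{\pi\hbar^2}\tag{13}$$

to $b(0)$. For silicon, $M_a=4.664\times10^{-26}$ kg and the measured value is $b(0)=4.1507$ fm [20]. Therefore

$$\Delta\equiv\frac{b_{\rm EMS}}{b(0)}=7.29\times10^{36}\ \varsigma f_0' .\tag{14}$$

At the upper end of Eq. (1), $|b_{\rm EMS}|$ would be 30 fm, seven times the whole measured length.

A forward measurement alone cannot separate $b_{\rm EMS}$ from the nuclear scattering length. However, the continuum density is uniform inside the crystal. It has no Fourier component at a nonzero reciprocal lattice vector $\boldsymbol Q$, so $b_{\rm EMS}$ is absent from the Bragg amplitudes $b(Q)$.

Heacock et al. [14] measured the ratios $\mathcal R=b(Q)/b(0)$ on one crystal, using Pendellösung fringes and neutron interferometry. Their Eqs. (1) and (2), with an extra amplitude that vanishes at the Bragg peaks, give

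$$\mathcal R=e^{-W}(1-Z\beta-\Delta)+f_e\beta,\qquad W=\frac{Bs}{4a^2}.\tag{15}$$

Here $Z=14$, $a=5.431$ Å is the lattice constant, and $s$ is the sum of the squared Miller indices. The Debye–Waller parameter is $B$, and $f_e$ is the room-temperature x-ray form factor [21]. The neutron-electron interaction enters through

$$\beta=\frac{\langle r_n^2\rangle}{(86.34\ {\rm fm})\,b(0)} .$$

We use the neutron charge radius $\langle r_n^2\rangle=-0.110(8)\ \mathrm{fm^2}$ from electron scattering [22], which is independent of neutron optics. This gives $\beta=-3.069\times10^{-4}$.

Equation (15) says that $y\equiv\ln(\mathcal R-f_e\beta)$ is linear in $s$, with intercept $y_0=\ln(1-Z\beta-\Delta)$. The data are:

| Reflection | $s$ | $\mathcal R-1$ [14] | $f_e$ | $10^3\,y$ |
|---|---|---|---|---|
| (111) | 3 | $-0.011075(51)$ | 10.60 | $-7.8526$ |
| (220) | 8 | $-0.030203(69)$ | 8.39 | $-28.0170$ |
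| (400) | 16 | $-0.060596(94)$ | 7.00 | $-60.2254$ |

Two reflections eliminate $B$:

$$y_0=\frac{16\,y_{111}-3\,y_{400}}{13}=4.2334\times10^{-3}.\tag{16}$$

The third reflection serves as a check. With the uncertainties given in Appx. A,

$$\Delta=1-Z\beta-e^{y_0}=(5.4\pm9.5)\times10^{-5}.\tag{17}$$

Equation (14) now gives, at 95% confidence,

$$-1.9\times10^{-41}<\varsigma f_0'<3.4\times10^{-41}.\tag{18}$$

In either formulation, therefore,

$$\boxed{\,|f_0'|<4\times10^{-41}\ \mathrm{m\,s^2\,kg^{-1}}\,}\tag{19}$$

The interval (18) is $2\times10^4$ times narrower than Eq. (1). It requires neither a nuclear equation of state nor a calculation of the nuclear scattering length.

The result is insensitive to how the continuum is defined. Suppose that $T_{\mu\nu}$ is smoothed with a Gaussian of width $\ell$ before it is squared. Both probe and medium are smoothed, so the EMSG amplitude becomes $b_{\rm EMS}e^{-Q^2\ell^2}$. To first order in $\Delta$, Eq. (17) then measures $S(\ell)\Delta$, where

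$$S(\ell)=1-\frac{16}{13}e^{-Q_{111}^2\ell^2}+\frac3{13}e^{-Q_{400}^2\ell^2}$$

and $Q^2=(2\pi/a)^2s$. For $\ell\ge0.1$ nm we have $0.977<S\le1$. Thus Eq. (19) holds for every averaging length from the atomic scale upward, provided it is small compared with the sample.

### B. Muonic hydrogen

If $T_{\mu\nu}$ resolves individual nucleons, forward and Bragg amplitudes shift equally and the preceding test does not apply. However, Eq. (12) then acts between a proton and a bound lepton of mass $m_l$. Muonic atoms are a standard probe of such short-range forces [23].

The proton is much smaller than the orbit, so an $S$ level shifts by $2\varsigma f_0'c^4m_lm_p|\psi(0)|^2$. The ordinary finite-size shift is $(2\pi/3)\alpha\hbar c\,r_p^2|\psi(0)|^2$, with $\alpha$ the fine-structure constant. The two shifts have the same dependence on the state. The radii inferred from muonic and ordinary hydrogen therefore differ by

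$$r_\mu^2-r_e^2=\frac{3\varsigma f_0'c^4(m_\mu-m_e)m_p}{\pi\alpha\hbar c}=1.05\times10^{37}\,\varsigma f_0'\ \mathrm{fm^2}.\tag{20}$$

The muonic value is $0.84087(39)$ fm [24]. Electronic measurements give $0.833(10)$, $0.8482(38)$ and $0.8584(51)$ fm [25–27]. The corresponding differences in Eq. (20) are $0.013(17)$, $-0.012(6)$ and $-0.030(9)\ \mathrm{fm^2}$.

The electronic values are not fully consistent with each other, so we do not average them. Each gives $|r_\mu^2-r_e^2|<0.05\ \mathrm{fm^2}$ at two standard deviations. Hence

$$|f_0'|<5\times10^{-39}\ \mathrm{m\,s^2\,kg^{-1}}.\tag{21}$$

### C. Light-by-light scattering

Suppose finally that the action (2) applies to fundamental fields. We adapt the argument used for Born–Infeld gravity in Ref. [17]. For the Maxwell field,

$$\boldsymbol T^2=F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu}-\frac14(F_{\mu\nu}F^{\mu\nu})^2 .\tag{22}$$

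In the notation of the CMS and TOTEM search [28], this is a four-photon vertex with $\zeta_1=-f_0'/4$ and $\zeta_2=f_0'$.

The cross section has a fixed shape and is proportional to $48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2$, which here equals $4f_0'^2$. The 95% limits $|\zeta_1|<0.073\ \mathrm{TeV^{-4}}$ and $|\zeta_2|<0.15\ \mathrm{TeV^{-4}}$ bound this combination by $0.256$ and $0.248\ \mathrm{TeV^{-8}}$, respectively. Thus $|f_0'|\le0.253\ \mathrm{TeV^{-4}}$. Using $1\ \mathrm{TeV^4}=2.085\times10^{49}\ \mathrm{J\,m^{-3}}$,

$$|f_0'|\lesssim1.2\times10^{-50}\ \mathrm{m\,s^2\,kg^{-1}}.\tag{23}$$

This limit assumes that the vertex can be used at tree level up to the diphoton masses of the search, about 2 TeV. Equations (19) and (21) need no high-energy assumption.

## V. The motion of light

### A. Light deflection and Shapiro time delay

Outside a spherical body $T^{\rm eff}_{\mu\nu}=0$. The metric is therefore Schwarzschild, and the same mass $M$ governs planetary orbits and light rays [9].

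The factor $1+2c^2f_0'\rho$ of Ref. [8] arises from keeping the $f_0'c^4\rho^2$ part of $p_{\rm eff}$ as a source while omitting $p$. For a body in equilibrium, the virial theorem makes the integral of their sum a post-Newtonian quantity (cf. [10]). What remains is a shift of $M$, so the exterior solar-system tests do not constrain $f_0'$.

A ray that crosses matter does receive a correction in formulation A. For a weak static field with Newtonian potential $U$, Eq. (8) gives the total index $1+2U/c^2+2f_0'c^2\rho$. Fermat's principle then yields the deflection and the delay,

$$\boldsymbol\alpha=\frac2{c^2}\int\nabla_\perp U\,dl+2f_0'c^2\nabla_\perp\Sigma,\qquad \Delta t=\frac2{c^3}\int U\,dl+2f_0'c\,\Sigma ,\tag{24}$$

where $\Sigma=\int\rho\,dl$ is the column density along the ray.

By Poisson's equation, Eq. (24) is the GR result with $U$ replaced by $(1-\lambda^2\nabla^2)U$, where $\lambda^2=f_0'c^4/4\pi G$. Equation (19) gives $|\lambda|<20$ m. For a transparent lens whose density varies on a scale $D$, the relative correction is thus at most of order $(20\ \mathrm m/D)^2$.

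### B. Gravitational lensing

For an opaque spherical lens, the only effect is the change $\delta M$ of its mass at fixed baryon number. Appendix B shows that, to first order in $f_0'$,

$$\frac{|\delta M|}{M}\le2|f_0'|\,e_c ,\tag{25}$$

where $e_c$ is the central energy density. This holds in both formulations, for any causal barotropic equation of state and any compactness. It does not assume uniform density.

The Einstein angle scales as $\theta_E\propto M^{1/2}$. For a source at $u=\theta_s/\theta_E$, the total magnification is $A=(u^2+2)/(u\sqrt{u^2+4})$. It satisfies

$$\Big|\frac{d\ln A}{d\ln u}\Big|=\frac8{(u^2+2)(u^2+4)}\le1 .$$

It follows that, at every point of a light curve,

$$\frac{|\delta A|}{A}\le\frac{|\delta\theta_E|}{\theta_E}\le|f_0'|\,e_c .\tag{26}$$

Take $e_c=3\times10^{35}\ \mathrm{J\,m^{-3}}$, about twelve times the nuclear saturation value. With Eq. (19), the right-hand side is below $1.2\times10^{-5}$. This should be compared with the changes of up to 7% considered in Ref. [8].

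That paper also considers a neutron star at 20 kpc lensing a source at 50 kpc. For $M=1.4M_\odot$ this gives $\theta_E\simeq585\ \mu$as. The shift is then at most $7\times10^{-3}\ \mu$as. At the density $10^{17}\ \mathrm{kg\,m^{-3}}$ used there, it is at most about $2\times10^{-4}\ \mu$as, instead of $5.3\ \mu$as.

## VI. Summary and Conclusion

We have obtained the exact optical metric of an EMSG fluid and the potential felt by a slow particle inside matter. The second result makes EMSG testable with existing laboratory data:

| Meaning of $T_{\mu\nu}$ | Formulation | Measurement | Limit on $\lvert f_0'\rvert$ ($\mathrm{m\,s^2\,kg^{-1}}$) |
|---|---|---|---|
| Continuum | F and A | Neutron optics in silicon | $4\times10^{-41}$ |
| Individual nucleons | F and A | Muonic and ordinary hydrogen | $5\times10^{-39}$ |
| Fields, up to 2 TeV | A | Light-by-light scattering | $1.2\times10^{-50}$ |

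Each limit improves both ends of the neutron-star interval (1). The first applies to the same equations and the same description of matter as that interval. In this continuum theory, corrections of order unity require densities above about $3\times10^{23}\ \mathrm{kg\,m^{-3}}$. Neutron-star masses at fixed baryon number change by at most a few parts in $10^5$, and the micro-arcsecond lensing signature is excluded.

We have assumed a constant $f_0'$ and the quadratic model (2). A nonlocal variant whose averaging length lies between the nuclear and atomic scales, or is as large as the sample, would need a separate analysis.

## Appendix A: Uncertainty of the silicon bound

The errors of the measured ratios give $\sigma(y_{111})=5.1\times10^{-5}$ and $\sigma(y_{400})=10.0\times10^{-5}$. Anharmonic lattice motion affects the (111) ratio at the level of $3\times10^{-5}$ [14]. We do not correct for it, but add its full size in quadrature, so that $\sigma(y_{111})=6.0\times10^{-5}$. Equation (16) then contributes $7.7\times10^{-5}$ to the error of $\Delta$.

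The dependence on the charge radius follows from

$$\frac{\partial\Delta}{\partial\beta}=-Z+e^{y_0}\left[\frac{16}{13}\big(f_ee^{-y}\big)_{111}-\frac3{13}\big(f_ee^{-y}\big)_{400}\right]=-2.52 .\tag{A1}$$

With $\sigma(\beta)=2.2\times10^{-5}$, this contributes $5.6\times10^{-5}$. Rounding the form factors contributes less than $3\times10^{-6}$. The sum in quadrature is $9.5\times10^{-5}$, as used in Eq. (17).

We make four checks.

1. The unused reflection lies on the fitted line:
$$y_{220}-\frac{8y_{111}+5y_{400}}{13}=(-2\pm9)\times10^{-5}.$$
2. The slope gives $B=0.475\ \text{Å}^2$, in agreement with $0.4761(17)\ \text{Å}^2$ in Ref. [14].
3. Using $\langle r_n^2\rangle=-0.1161(22)\ \mathrm{fm^2}$ [29] gives $\Delta=(10\pm8)\times10^{-5}$. Using $-0.106^{+0.007}_{-0.005}\ \mathrm{fm^2}$ [30] gives $\Delta=(3\pm9)\times10^{-5}$. Both imply Eq. (19).
4. One may also allow a free term proportional to $s^2$ in $W$. Then $y_0=\frac{128}{65}y_{111}-\frac65y_{220}+\frac3{13}y_{400}$ and $\Delta=(3\pm15)\times10^{-5}$. The limit weakens only to $4.5\times10^{-41}$.

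## Appendix B: Mass shift of a relativistic star

Set $G=c=1$ and consider a static GR star with

$$ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2,\qquad e^{-2\Lambda}=1-\frac{2m(r)}r .$$

Assume $p(0)=0$ and $0\le c_s^2\equiv dp/de\le1$, so that $0\le p\le e\le e_c$. We also assume that the equilibrium at fixed total rest mass depends smoothly on $f_0'$, which excludes a turning point of the stellar sequence.

In both formulations the EMSG star is a GR star with a modified energy density $e_{\rm eff}(\rho)=e(\rho)+\delta e(\rho)$. We first bound $\delta e$ and then compute its effect on the mass.

*Formulation A.* The fluid Lagrangian is $-e+f_0'(e^2+3p^2)$. Hence $\delta e=-f_0'(e^2+3p^2)$, and $|\delta e|\le|f_0'|\,e(e+3p)$.

*Formulation F.* As in Ref. [3], we hold the relation $p(e)$ fixed. By Eq. (5), the effective pressure at a given effective energy density changes at first order by

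$$\delta p=f_0'\big[e^2+3p^2-c_s^2(e^2+8ep+3p^2)\big].\tag{B1}$$

The bracket is linear in $c_s^2$, so it lies between $-8ep$ and $e^2+3p^2$. Since $8ep\le2(e+p)^2$ and $e^2+3p^2\le(e+p)^2$, we have $|\delta p|\le2|f_0'|(e+p)^2$.

Conservation of energy and of rest mass gives $d\ln\rho=de_{\rm eff}/(e_{\rm eff}+p_{\rm eff})$. We linearize this relation and require the correction to vanish at zero density. At fixed $\rho$, the result is

$$\delta e=(e+p)\int_0^e\frac{\delta p(e')\,de'}{[e'+p(e')]^2},\qquad |\delta e|\le2|f_0'|\,e(e+p).\tag{B2}$$

In both formulations, therefore,

$$|\delta e|\le2|f_0'|\,e_c\,(e+3p).\tag{B3}$$

*Mass shift.* An equilibrium star is a stationary point of $M$ under rearrangements at fixed total rest mass [31]. The first-order change of $M$ can thus be computed with the rest mass inside each radius held fixed.

Then $\rho e^\Lambda$ is fixed, so $\delta\rho/\rho=-\delta m/(r-2m)$. Using $de/d\rho=(e+p)/\rho$, the equation $m'=4\pi r^2e_{\rm eff}$ gives

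$$\delta m'=4\pi r^2\Big[\delta e-\frac{(e+p)\,\delta m}{r-2m}\Big].\tag{B4}$$

The background satisfies $(\Phi+\Lambda)'=4\pi r^2(e+p)/(r-2m)$, and $\Phi+\Lambda=0$ at the surface $r=R$. So $e^{\Phi+\Lambda}$ is an integrating factor for Eq. (B4), and

$$\delta M=\int_0^R4\pi r^2e^{\Phi+\Lambda}\,\delta e\,dr .\tag{B5}$$

Tolman's formula [32] expresses the mass with the same weight:

$$M=\int_0^R4\pi r^2e^{\Phi+\Lambda}(e+3p)\,dr .\tag{B6}$$

Inserting Eq. (B3) into Eq. (B5) and comparing with Eq. (B6) proves Eq. (25).

## References

[1] N. Katırcı and M. Kavuk, Eur. Phys. J. Plus **129**, 163 (2014).

[2] M. Roshan and F. Shojai, Phys. Rev. D **94**, 044002 (2016).

[3] Ö. Akarsu, J. D. Barrow, S. Çıkıntoğlu, K. Y. Ekşi and N. Katırcı, Phys. Rev. D **97**, 124017 (2018), arXiv:1802.02093.

[4] E. Nazari, M. Roshan and I. De Martino, Phys. Rev. D **105**, 044014 (2022), arXiv:2201.08578.

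[5] N. Alam et al., arXiv:2309.06022.

[6] R. Swain, S. Ghosh and B. Kumar, arXiv:2606.20203.

[7] B. Dayanandan, A. Pradhan, S. Islam and S. Mukhtar, arXiv:2608.21419.

[8] E. Nazari, *Light bending and gravitational lensing in energy-momentum-squared gravity*, arXiv:2204.11003.

[9] Ö. Akarsu, A. K. Çamlıbel, N. Katırcı, İ. Semiz and N. M. Uzun, arXiv:2210.04668.

[10] E. Nazari, arXiv:2402.06300.

[11] Ö. Akarsu, M. Bouhmadi-López, N. Katırcı, E. Nazari, M. Roshan and N. M. Uzun, arXiv:2306.11717.

[12] H. Leeb and J. Schmiedmayer, Phys. Rev. Lett. **68**, 1472 (1992).

[13] V. V. Nesvizhevsky, G. Pignol and K. V. Protasov, Phys. Rev. D **77**, 034020 (2008).

[14] B. Heacock et al., Science **373**, 1239 (2021). We use Table 1 of arXiv:2103.05428.

[15] P. P. Avelino, JCAP **11** (2012) 022.

[16] A. Delhom-Latorre, G. J. Olmo and M. Ronco, arXiv:1709.04249.

[17] J. Beltrán Jiménez, A. Delhom, G. J. Olmo and E. Orazi, arXiv:2104.01647.

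[18] J. D. Brown, Class. Quantum Grav. **10**, 1579 (1993).

[19] W. Gordon, Ann. Phys. (Leipzig) **72**, 421 (1923).

[20] A. Ioffe et al., Phys. Rev. A **58**, 1475 (1998).

[21] S. Cummings and M. Hart, Aust. J. Phys. **41**, 423 (1988).

[22] H. Atac, M. Constantinou, Z.-E. Meziani, M. Paolone and N. Sparveris, Nat. Commun. **12**, 1759 (2021).

[23] V. Barger, C.-W. Chiang, W.-Y. Keung and D. Marfatia, Phys. Rev. Lett. **106**, 153001 (2011).

[24] A. Antognini et al., Science **339**, 417 (2013).

[25] N. Bezginov et al., Science **365**, 1007 (2019).

[26] A. Grinin et al., Science **370**, 1061 (2020).

[27] A. D. Brandt et al., Phys. Rev. Lett. **128**, 023001 (2022).

[28] CMS and TOTEM Collaborations, Phys. Rev. D **110**, 012010 (2024), arXiv:2311.02725.

[29] M. Tanabashi et al. (Particle Data Group), Phys. Rev. D **98**, 030001 (2018).

[30] A. A. Filin et al., Phys. Rev. Lett. **124**, 082501 (2020).

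[31] B. K. Harrison, K. S. Thorne, M. Wakano and J. A. Wheeler, *Gravitation Theory and Gravitational Collapse* (University of Chicago Press, 1965).

[32] R. C. Tolman, Phys. Rev. **35**, 875 (1930).
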